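# Permanent Phase Slips and a Sharp Synchronization Threshold in a Ring-Network of Non-Isochronous Oscillators with Random Cross-Connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many random shortcuts a large ring of $N$ identical phase oscillators needs in order to synchronize completely. We prove that, from independent random phases with an arbitrarily weak bias, $(1/4+\varepsilon)N\ln N$ shortcuts suffice at every non-isochronicity for which the coupling is attractive. The constant $1/4$ is optimal at strong non-isochronicity, where pairs of weakly connected oscillators otherwise slip forever. Permanent phase slips occur at every nonzero non-isochronicity, and they have an open basin at every fixed shortcut density.

---

Rings of coupled oscillators carry rotating waves in many chemical and biological systems, and these waves compete with in-phase synchronization [1]. Sebek, Tönjes and Kiss [2] examined how random shortcuts change this competition, in experiments with 20 electrochemical oscillators and simulations with 500 phase oscillators. They found three regimes, depending on the shortcut density $\sigma$ and the non-isochronicity $\alpha$. Frozen waves appear at small $\sigma$, the one-cluster state takes over above a density that grows with $|\alpha|$, and persistent phase dynamics dominates for $|\alpha|\gtrsim1$. Directed networks show similar behavior [3]. These boundaries were located numerically, at finite size and finite time.

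Most rigorous results concern $\alpha=0$, where the phase model is a gradient system. Erdős–Rényi graphs then synchronize from almost all initial conditions as soon as they are connected [4,5]. Long unbranched paths [6] and random cubic graphs [7] support frozen patterns. For $\alpha\ne0$ the underlying energy function is lost. The closest theorem is due to Nagpal, Nair, Strogatz and Parise [8], who obtain frequency synchronization on random graphs from initial data with nonzero order parameter. Their continuum approximation needs a mean degree much larger than $\ln N$. Identical oscillators with different mean frequencies, called weak chimeras, have been constructed on specially designed networks [9].

In this paper, we treat the model of Ref. [2] for infinite times and for all attractive couplings. We show that the density required for complete synchronization is of order $\ln N$ for every $\alpha\neq0$, and we find the exact constant at strong non-isochronicity.

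We consider the Kuramoto–Sakaguchi equations [10]

$$\dot\vartheta_n=\sum_{m=1}^N A_{nm}\,g(\vartheta_m-\vartheta_n),\qquad g(x)=\sin(x-\alpha)+\sin\alpha, \tag{1}$$

with fixed $|\alpha|<\pi/2$. The network is a ring in which each remaining pair of nodes is linked independently with probability $2\sigma/N$, which gives about $\sigma N$ shortcuts. The initial phases are independent of each other and of the network. Their fixed density $\rho$ is bounded above and below by positive constants and satisfies $\int e^{i\vartheta}\rho\,d\vartheta\ne0$. It may be arbitrarily close to uniform.

The network *synchronizes* if all phase differences tend to zero modulo $2\pi$. Two oscillators *slip permanently* if $\liminf_{t\to\infty}|\vartheta_n-\vartheta_m|/t>0$. The following statements hold with probability tending to one as $N\to\infty$ (w.h.p.). In (A)–(C), $\sigma=c\ln N$ with fixed $c>0$.

**(A)** *If $c>1/4$, the network synchronizes, whatever the value of $\alpha$. For $\alpha=0$, $c>1/6$ suffices.*

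**(B)** *For every $\alpha\ne0$ there is $c_0(\alpha)>0$ such that the network never phase-locks if $c<c_0$. At least $\mathrm{const}\cdot N^{1-c/c_0}$ oscillators slip permanently against a coherent core of $(1-o(1))N$ oscillators.*

**(C)** *There is $\alpha_0<\pi/2$ such that (B) holds with $c_0=1/4$ for $\alpha_0<|\alpha|<\pi/2$. In this range the threshold is sharp:*

$$\sigma_c=\left(\tfrac14+o(1)\right)\ln N. \tag{2}$$

**(D)** *For every fixed $\sigma>0$ and $\alpha\ne0$, the network has a nonempty open set of initial conditions with permanent slips.*

The proofs are given in the Supplemental Material. At $\alpha=0$ every trajectory converges to an equilibrium, so the critical non-isochronicity for the existence of persistent phase dynamics is zero. By (A) and (C), strong non-isochronicity raises the required number of shortcuts by a factor of at least $3/2$. The proof of (A) also applies without the ring when $c>1/2$. Erdős–Rényi networks therefore synchronize from these initial data for every $\alpha$ at mean degree $(1+\varepsilon)\ln N$, which is optimal because they are disconnected at $(1-\varepsilon)\ln N$.

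The results rest on a separation of time scales. The well connected oscillators form a coherent core before the weakly connected ones have moved. A single oscillator attached only to the core locks to it. Persistent dynamics thus needs at least two adjacent nodes of small degree. Up to logarithmic factors there are $Ne^{-4\sigma}=N^{1-4c}$ such pairs, which explains Eq. (2). We show that a pair with suitably unequal degrees can rotate forever when $|\alpha|$ is near $\pi/2$.

At small non-isochronicity a larger motif is used. An oscillator whose two neighbors have phases $0$ and $\pi$ obeys

$$\dot\vartheta=g(-\vartheta)+g(\pi-\vartheta)=2\sin\alpha. \tag{3}$$

It drifts because its local field vanishes, as at the center of a spiral wave chimera [11]. Frozen waves on ring segments can hold one neighbor near $\pi$ while the core holds the other near $0$.

In conclusion, complete synchronization of a large non-isochronous ring from these random phases requires a number of shortcuts of order $N\ln N$. At no fixed shortcut density is the one-cluster state globally attractive. These are asymptotic statements, and they do not conflict with the simulations of Ref. [2]. The slipping oscillators found here form a vanishing fraction of the network, and we do not claim that their motion is chaotic. The value of $\alpha_0$, the exact threshold at intermediate $\alpha$, and the behavior from exactly unbiased initial data, including a rotating wave, remain open.

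## References

1. D. A. Wiley, S. H. Strogatz, and M. Girvan, Chaos **16**, 015103 (2006).
2. M. Sebek, R. Tönjes, and I. Z. Kiss, Phys. Rev. Lett. **116**, 068701 (2016); arXiv:1601.02870.
3. R. Tönjes, N. Masuda, and H. Kori, Chaos **20**, 033108 (2010).
4. P. Abdalla, A. S. Bandeira, M. Kassabov, V. Souza, S. H. Strogatz, and A. Townsend, Adv. Math. **488**, 110773 (2026).
5. V. Jain, C. Mizgerd, and M. Sawhney, arXiv:2501.12205.
6. Y. Sokolov and G. B. Ermentrout, arXiv:1812.08153.
7. C. Carvallo, P. Groisman, and D. Mitsche, arXiv:2610.09135.
8. S. V. Nagpal, G. G. Nair, S. H. Strogatz, and F. Parise, arXiv:2403.13998.
9. P. Ashwin and O. Burylko, Chaos **25**, 013106 (2015).
10. H. Sakaguchi and Y. Kuramoto, Prog. Theor. Phys. **76**, 576 (1986).
11. E. A. Martens, C. R. Laing, and S. H. Strogatz, Phys. Rev. Lett. **104**, 044101 (2010).
12. L. Addario-Berry and T. Lei, arXiv:1201.3795.
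13. J. Lei and A. Rinaldo, Ann. Statist. **43**, 215 (2015).
14. B. Blasius and R. Tönjes, Phys. Rev. Lett. **95**, 084101 (2005).
15. S. A. Marvel, R. E. Mirollo, and S. H. Strogatz, Chaos **19**, 043104 (2009).
16. B. Chen, J. R. Engelbrecht, and R. Mirollo, J. Phys. A **50**, 355101 (2017).
17. A. Douady and C. J. Earle, Acta Math. **157**, 23 (1986).

# Supplemental Material

## 1. Network Setup

Equation (1) is invariant under $(\vartheta,\alpha)\to(-\vartheta,-\alpha)$, so we take $\alpha\ge0$. We write $\lambda=\cos\alpha$ and $d=2\sigma$, and $k_n$ is the degree of node $n$. A bar denotes an average over nodes, and $\|\cdot\|$ is the Euclidean or operator norm. Constants $C$ are independent of $N$.

For $d=2c\ln N$ and $r=\lceil\ln^2d\rceil$, the following properties hold w.h.p.

- **(N1)** All $k_n\le Cd$, and no ball of radius $r$ contains two cycles.
- **(N2)** $\|A-(d/N)\mathbf 1\mathbf 1^{T}\|\le C\sqrt d$.
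- **(N3)** Let $L=\{n:k_n\le\eta d\}$, with $\eta>0$ a small constant. If $c>1/4$, then $|L|\le\sqrt N$ and the nodes of $L$ are at mutual distance at least 3. If $c>1/6$, then $L$ contains no connected triple.

The degree bound is a Chernoff bound. The expected number of subtrees with $j$ nodes is at most

$$N(Cd)^j, \tag{S1}$$

because there are at most $4^j$ plane trees and each child has on average at most $d+2$ possible positions (compare [12]). Two cycles in a ball give a connected subgraph with $j\le4r+1$ nodes and $j+1$ links. Choose a spanning tree containing all its ring links. The two remaining links are shortcuts, so the probability is at most $\sum_jN(Cd)^j(j^2d/N)^2\to0$.

Property (N2) follows from Theorem 5.2 of [13]. It states that $\|A-\mathbb EA\|\le C\sqrt d$ w.h.p. for independent links with probabilities at most $d/N$, provided $d\ge\mathrm{const}\cdot\ln N$. The ring changes the norm by $O(1)$.

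For (N3), condition on the links within a bounded set of nodes. These nodes then lie in $L$ independently, each with probability at most $N^{-2c+\varepsilon}$, where $\varepsilon\to0$ as $\eta\to0$. Now apply (S1) and Markov's inequality.

By (N1), two nodes have at most two common neighbors, and the adjacency matrix of a ball of radius $r$ has norm at most $C\sqrt d$. Also, at most $Cd^{\lfloor j/2\rfloor}$ walks of length $j\le9$ join two given nodes. Indeed, erasing at most $\lfloor j/2\rfloor$ backtracks leaves one of a bounded number of non-backtracking walks.

We use two elementary facts about the dynamics. First, $y\mapsto g(-y)$ vanishes only at $0$ and at $y_*=\pi-2\alpha$, with slopes $-\lambda$ and $+\lambda$. Suppose that

$$\dot y=k\,[g(-y)+e(t)],\qquad |e|\le\delta/C, \tag{S2}$$

with $\delta$ small and $C$ large. Then the arc of radius $\delta$ around $0$ cannot be left, and the one around $y_*$ cannot be entered. The time spent outside both arcs is $O(k^{-1}\ln(1/\delta))$. In particular, $y$ eventually stays in one of them.

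Second, the difference $\xi=\tilde\vartheta-\vartheta$ of two real-valued solutions obeys

$$\dot\xi_n=a_n\xi_n+\sum_mA_{nm}q_{nm}\xi_m,\qquad a_n=-\sum_mA_{nm}q_{nm}. \tag{S3}$$

Here $q_{nm}\in[-1,1]$ is the mean of $g'$ between $\vartheta_m-\vartheta_n$ and $\tilde\vartheta_m-\tilde\vartheta_n$.

## 2. Method

A comparison with the heat equation replaces the missing energy function. It uses the Cole–Hopf substitution, a familiar approximation for such networks [14], as a pair of exact inequalities.

Consider a connected graph with Laplacian $(\Delta u)_n=\sum_{m\sim n}(u_m-u_n)$, and let $K_t=e^{\lambda t\Delta}$. Choose $T$ so that each row of $K_T$ is within $\ell^1$ distance $1/N$ of the uniform distribution. Suppose that

$$\dot u_n=\sum_{m\sim n}g(u_m-u_n)+f_n(t),\qquad |f_n|\le2b_n,$$

and define $h=\int_0^{2T}K_tb\,dt$.

**Comparison lemma.** *There are $\delta_0$ and $C$, depending only on $\alpha$, with the following property. Let $1/N\le\delta\le\delta_0$, let all $h_n\le\delta$, and let all $u_n(0)$ be within $\delta$ of a common value. Then during any time interval of length $T$ all $u_n$ stay in one interval of length $C\delta$. For all large $t$,*

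$$|u_n-\bar u|\le C(h_n+\bar h+1/N). \tag{S4}$$

*Proof.* Put $\kappa=1+\tan\alpha$. Expansion to second order gives $\pm g(x)\le\lambda(e^{\pm\kappa x}-1)/\kappa$ for small $|x|$. Fix $t_0$ and set $\psi=\bar u(t_0)$. While all $|u_n-\psi|$ are small, the functions $w^\pm=e^{\pm\kappa(u-\psi)}$ are at most 2 and satisfy $\dot w^\pm\le\lambda\Delta w^\pm+4\kappa b$. Hence

$$w^\pm(t_0+t)\le K_tw^\pm(t_0)+4\kappa h,\qquad0\le t\le2T.$$

So $\max_n|u_n-\psi|$ grows by at most $4\delta$ on this interval, which justifies the smallness assumption.

Let $V$ be the variance of $u(t_0)$. The mean of $w^\pm(t_0)$ is at most $1+\kappa^2V$. For $T\le t\le2T$ we obtain

$$|u_n(t_0+t)-\psi|\le\kappa V+4h_n+2/N.$$

The variances at the times $jT$ thus satisfy $V_{j+1}\le C(V_j^2+\overline{h^2}+N^{-2})$. By induction $V_j\le C\delta^2$ and $\max_n|u_n-\bar u|\le C\delta$ at these times. Moreover $\limsup V_j\le C(\overline{h^2}+N^{-2})$. Both claims follow. ∎

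## 3. Formation of the Core

In this section $c>0$ is arbitrary and $s=d\,t$ is the fast time. We put

$$s_1=\frac{\ln d}{100},\quad s_2=\frac{20\ln d}{\lambda},\quad s_3=s_2+\ln d,\quad\delta=\frac1{\ln d},\quad\nu=\left\lceil\frac{\ln N}{\ln d}\right\rceil.$$

**Mean field.** Let $\varphi$ solve $d\varphi/ds=\sin\alpha+\mathrm{Im}(Ze^{-i\varphi-i\alpha})$, where $Z=\mathbb Ee^{i\varphi}$ and $\varphi(0)$ has density $\rho$. The flow is a Möbius map [15],

$$M_s(z)=e^{i\chi(s)}\frac{z-w(s)}{1-w(s)^*z},\qquad w(0)=0.$$

As in [16], we use the potential

$$\Phi(w)=-\mathbb E\ln|M_s'(z)|=\mathbb E\ln\frac{|z-w|^2}{1-|w|^2},\qquad z=e^{i\varphi(0)}.$$

Differentiating the flow with respect to the initial phase gives $d\Phi/ds=\lambda|Z|^2$.

As $|w|\to1$ we have $\Phi\to\infty$ and $|Z|\to1$. The gradient of $\Phi$ vanishes exactly where $\mathbb E[(z-w)/(1-w^*z)]=0$, that is, where $Z=0$. For a measure without atoms there is exactly one such point [17], so it is the minimum of $\Phi$. Since $Z(0)\ne0$ and $\Phi$ increases, $|Z|$ stays bounded away from zero. Thus $\Phi$ grows linearly and $1-|w|$ decays exponentially.

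Put $\varrho=(1-|w(s_1)|)^{1/3}$, which is at most a negative power of $d$. Let $J$ be the arc of radius $\varrho$ around $\arg w(s_1)$. The formula for $M_{s_1}$ shows that all phases starting outside $J$ arrive within $C\varrho$ of one deterministic phase $\psi_0$.

**Regular nodes.** Let $\varphi_n(s)$ be the mean-field trajectory starting at $\vartheta_n(0)$. We call node $n$ *regular* if

$$|k_n-d|\le d^{3/4},\qquad \max_{s\le s_1}\Big|\sum_mA_{nm}e^{i\varphi_m(s)}-dZ(s)\Big|\le d^{3/4},$$

and at most $d\int_J\rho+d^{3/4}$ of its neighbors start in $J$.

By Hoeffding's inequality on a fine time grid, w.h.p. the empirical mean of $e^{i\varphi_m(s)}$ and the fraction of phases starting in $J$ are within $N^{-1/4}$ of their expectations. Condition on such phases. Bernstein's inequality, on a time grid of spacing $1/d$, shows that a node is irregular with probability at most $e^{-\sqrt d/C}$. This remains true if $O(d^{0.7})$ of its possible links are prescribed.

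If a ball of radius $r$ contains $j=\lceil d^{0.6}\rceil$ irregular nodes, they lie on a tree with at most $jr+1$ nodes. Their shortcuts to nodes outside the tree are independent. By (S1) this event has probability at most $N(Cd)^{jr+1}e^{-j\sqrt d/C}\to0$. From now on we assume that every such ball contains at most $d^{0.6}$ irregular nodes.

The maximum $e(s)$ of $|\vartheta_n-\varphi_n|$ over regular nodes then satisfies $de/ds\le3e+Cd^{-1/4}$. Hence $e(s_1)\le Cd^{-1/5}$.

Let $G_0$ consist of the regular nodes that start outside $J$. W.h.p. $|G_0|=(1-o(1))N$. For some $\varepsilon>0$, all phases of $G_0$ are within $d^{-\varepsilon}$ of $\psi_0$ at time $s_1$, and every regular node has at most $d^{1-\varepsilon}$ neighbors outside $G_0$. The extreme phases of $G_0$ can then move outward only at speed $2d^{-\varepsilon}$. Therefore, for every regular node, $y_n=\vartheta_n-\psi_0$ obeys

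$$dy_n/ds=g(-y_n)+O(d^{-\varepsilon}\ln d),\qquad s_1\le s\le s_3. \tag{S5}$$

By (S2), a regular node that is not within $\delta$ of $\psi_0$ at time $s_3$ has stayed within $\delta$ of $\psi_0+y_*$ throughout $[s_1,s_2]$. We say that it *lingers*.

**Lingering nodes are sparse.** We show that w.h.p. no ball of radius 10 contains $\nu$ lingering nodes. Fix the network, a set $S$ of $\nu$ nodes in such a ball, and the initial phases outside $S$. Let $\Lambda$ be the concentric ball of radius $r$. Sort the initial conditions for which all of $S$ lingers into classes, according to

- the set $I$ of irregular nodes in $\Lambda$;
- the real phases of $I$ at all integer times $s\le s_2$, to accuracy $e^{-r}$;
- for each node of $S$, the real lift of the arc in which it lingers.

The number of classes is at most $\exp(Cd^{0.6}r\ln d)(C\ln d)^\nu=N^{o(1)}$.

Let $\xi$ be the difference of two solutions in one class. By (S3), $|\xi(s)|\le e^{s(C+A/d)}|\xi(0)|$ entrywise. Only powers $j\ge r-10$ in the exponential series reach the complement of $\Lambda$. The part of $\xi$ outside $\Lambda$ therefore has norm at most $2\pi\sqrt\nu\sum_{j\ge r-10}(Cs_2)^j/j!\le e^{-r}$. Inside $\Lambda$, (N1) gives

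$$d\xi_n/ds=(a_n/d)\,\xi_n+F_n,\qquad\|F\|\le Cd^{-1/2}\|\xi_\Lambda\|+Ce^{-r}.$$

Let $n$ be regular and $s_1\le s\le s_2$. All but $O(\delta d)$ of its neighbors lie outside $S$ and belong to $G_0$ for both solutions. These neighbors have $\xi_m=O(\delta)$, so

$$\frac{a_n}d=\frac{g(-\tilde y_n)-g(-y_n)}{\tilde y_n-y_n}+O(\delta).$$

For $n\in S$ this equals $\lambda+O(\delta)$. For other regular nodes, both phases lie in the arcs of (S2) except during a time $O(\ln\ln d)$. The quotient is then $\pm\lambda+O(\delta)$ if they lie in the same lifted arc, and $O(\delta)$ otherwise. On $[0,s_1]$ we use $|a_n/d-\lambda|\le3$. With $\Gamma=d^{1/20}$, it follows for $0\le s'\le s\le s_2$ that

$$\exp\int_{s'}^s\Big(\frac{a_n}d-\lambda\Big)\le\Gamma\quad(n\in\Lambda\setminus I),\qquad\exp\int_{s'}^s\Big(\frac{a_n}d-\lambda\Big)\ge\Gamma^{-1}\quad(n\in S).$$

For $n\in I$ the definition of the classes gives $|\xi_n(s)|\le Ce^{-r}+C\int_{\lfloor s\rfloor}^s|F_n|$.

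Let $Y=\max_{s\le s_2}e^{-\lambda s}\|\xi_\Lambda(s)\|$. Variation of constants, forward on $\Lambda$ and backward from $s_2$ on $S$, yields

$$Y\le\Gamma\|\xi(0)\|+C\Gamma s_2d^{-1/2}Y+e^{-r/2},$$

$$\|\xi(0)\|\le2\delta\sqrt\nu\,\Gamma e^{-\lambda s_2}+C\Gamma s_2d^{-1/2}Y+e^{-r/2}.$$

Since $\Gamma^2s_2d^{-1/2}\to0$, we find $\|\xi(0)\|\le\sqrt\nu\,d^{-19}$. Each class thus lies in a $\nu$-dimensional ball of probability at most $(Cd^{-19})^\nu$. There are at most $N(Cd^{10})^\nu$ sets $S$, so the total probability is at most $N^{-8+o(1)}$.

**The core persists.** Let $B$ consist of the irregular and the lingering nodes. Its complement $G\supset G_0$ is the *core*. Every ball of radius 10 contains at most $\beta=2\nu=o(d)$ nodes of $B$. The graph induced on $G$ has degrees $(1+o(1))d$, and by (N2) its Laplacian has spectral gap at least $(1-o(1))d$.

We apply the comparison lemma to this graph from time $t=s_3/d$ on, with $T$ any sufficiently large constant and $b=A\mathbf 1_B$. Let $A_G$ and $D_G$ be its adjacency and degree matrices, and put

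$$v=\sum_{j=0}^7D_G^{-1}(A_GD_G^{-1})^jb,\qquad b'=(A_GD_G^{-1})^8b.$$

Then $b=-\Delta v+b'$, so $h\le v/\lambda+2T\max b'$. Also $\bar b=\overline{b'}$. The walk counts of Sec. 1 give

$$(Ab)_n\le k_n+2\beta,\qquad(A^j\mathbf 1_B)_n\le C\beta d^{\lfloor j/2\rfloor}\quad(j\le9). \tag{S6}$$

Hence $b'\le Cd^{-3}$ and

$$h_n\le C(1+b_n)/d=o(1),\qquad\bar h=2T\bar b=O(d^{-3}). \tag{S7}$$

The lemma applies, and the phases of the core remain within $o(1)$ of each other forever.

## 4. Complete Synchronization

Let $c>1/4$. As in [5], the nodes of small degree are isolated defects. From now on $\psi(t)$ is the mean phase of $G$ and $y_n=\vartheta_n-\psi$. All estimates refer to sufficiently large $t$.

**Limiting positions.** By (S4) and (S7), $|y_n|\le C(1+b_n)/d$ on $G$. Averaging Eq. (1) over $G$ gives $|\dot\psi|\le Cd\,\overline{|y|}+2\bar b=O(d^{-2})$. Every node of $B\setminus L$ has a neighbor in $G$, so $|B|\le|L|+N\bar b=O(Nd^{-3})$. For $n\in B$, (S6) gives

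$$\dot y_n=k_ng(-y_n)+O(1+b_n).$$

Put $D=\lceil\sqrt{\beta d}\,\rceil$, so that $\beta\ll D\ll d$. By (S2), every node with $k_n>\lambda D/2$ eventually stays within $C(1+b_n)/k_n=o(1)$ of $0$ or of $y_*$. We must show that staying near $y_*$ has probability zero. The difficulty is that nodes of smaller degree might stabilize such a state by feedback. We exclude this by finding a gap in the growth rates.

Compare two solutions that have the same set $B$, have the same nodes near $y_*$, and obey the estimates of this section from the same integer time $t_0$ on. There are countably many such types. Let $\xi=\tilde y-y$, with lifts chosen so that $\xi_n$ is small at all confined nodes. It obeys (S3) with the additional term $-\zeta$, where $\zeta=d(\tilde\psi-\psi)/dt$, and it has mean zero on $G$. For nodes with $k_n>\lambda D/2$,

$$a_n=\pm(\lambda+o(1))k_n, \tag{S8}$$

with the plus sign near $y_*$.

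**Case 1: some node outside $L$ stays near $y_*$.** Set $\gamma=(D+\frac12)\lambda$. Consider $n\in L$ near $y_*$ with $\lambda D/2<k_n\le3D$. All its neighbors lie outside $L$. Say that $j$ of them are near $0$ and $l\le\beta$ are near $y_*$. By (S6) their deviations from these values sum to $O(D/d)=o(1)$. Therefore

$$\dot y_n=j\,g(-y_n)+l\,g(y_*-y_n)+o(1).$$

The main term vanishes at $y_*$ and has slope at least $\lambda k_n/2$ nearby. Since the node never leaves, $|y_n-y_*|=o(1/k_n)$. Using $g'(-y_*)=-\lambda$ and $g'(0)=\lambda$, we obtain

$$a_n=(j-l)\lambda+o(1).$$

These rates are asymptotically integer multiples of $\lambda$, so they avoid $\gamma$. For the other nodes we use (S8), or $|a_n|\le k_n\le\gamma/2$ if $k_n\le\lambda D/2$. Thus $a_n-\gamma$ has a constant sign $\epsilon_n$ for each $n\in B$, and

$$|a_n-\gamma|\ge d/C\quad(n\in B\setminus L),\qquad|a_n-\gamma|\ge(1+k_n/D)/C\quad(n\in L). \tag{S9}$$

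**Case 2: all nodes outside $L$ stay near $0$.** Every node of $L$ then obeys (S2) with $e=o(1)$. It is therefore confined near $0$ or $y_*$ and satisfies (S8). Since $k_n\ge2$, (S9) holds with $\gamma=\lambda$.

**An expanding cone.** In both cases put $\epsilon_n=-1$ on $G$ and $Q=\sum_n\epsilon_n\xi_n^2$. The contributions to $\frac12\dot Q-\gamma Q$ are as follows.

- On links within $G$ we have $q_{nm}=\lambda+o(1)$. By the spectral gap, the terms involving only $\xi_G$ give at least $(\lambda-o(1))d\,\|\xi_G\|^2$.
- The diagonal terms on $B$ give $\sum_{n\in B}|a_n-\gamma|\xi_n^2$.
- The links that meet $B$ but not $L$ form a graph of adjacency norm at most $\beta+C\sqrt{\beta d}$. Their cross terms are $o(d)\sum_{n\notin L}\xi_n^2$.
- A link from $n\in L$ to $m$ costs at most $2|\xi_n\xi_m|\le\xi_n^2/(\varepsilon d)+\varepsilon d\,\xi_m^2$. Each $m$ has at most one such link. For a small constant $\varepsilon$ the first two contributions absorb these terms, because $k_n/d=o(k_n/D)$.
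- The term $\zeta$ cancels on $G$. Since $|\zeta|\le Cd\|\xi\|/\sqrt N$, it costs at most $Cd\sqrt{|B|/N}\,\|\xi\|^2=o(1)\|\xi\|^2$ on $B$.

Hence $\dot Q\ge2\gamma Q$. Nodes with $\epsilon_n=1$ are confined near $y_*$, so $Q$ is bounded above. It follows that $Q(t_0)\le0$.

Unless all nodes end near $0$, some node $n$ has $\epsilon_n=1$. Two states of the same type then cannot differ in $\vartheta_n$ alone at time $t_0$. By Fubini's theorem these states form a null set, and so do their initial conditions.

Apart from a null set, all phases therefore enter one short arc. There Eq. (1) is a consensus system on a connected graph with weights $g(x)/x\in[\lambda/2,1]$, and all differences tend to zero. This proves (A) for $c>1/4$. If the ring is deleted and $c>1/2$, then $L$ is empty w.h.p. and the same proof applies.

**The case $\alpha=0$, $c>1/6$.** Almost every trajectory converges to an equilibrium at which the Hessian of the energy is positive semidefinite (see Sec. 1 of [4]). At such a point $\sum_mA_{nm}e^{iy_m}$ is a nonnegative multiple of $e^{iy_n}$. Since $y=o(1)$ on the core, the same holds for all nodes outside $L$, and then for the isolated nodes of $L$.

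By (N3) only pairs remain. Call their phases $x$ and $y$. If the first node has at least two outside neighbors, then $|x|\le\pi/6+o(1)$, and the same bound follows for $y$. Otherwise, up to exchanging the nodes, each has one outside neighbor. In the limit $N\to\infty$ the conditions then allow only $x=y=\pi$, or $x=y/2$ together with $y=x/2$. The first solution has an indefinite Hessian, so $x,y=o(1)$ by compactness.

All phases thus lie in an arc shorter than $\pi$. The equilibrium equation at an extreme phase forces them to be equal. This completes (A).

## 5. Rotors

A *motif* consists of finitely many ring segments, joined by shortcuts into a tree, with a prescribed number of links from each node to the outside. Fix all outside phases at $0$. We call the motif a *rotor* if it has a marked node and a nonempty compact set $\mathcal K$ of states with the following property. Every trajectory from $\mathcal K$ later reaches the interior of $\mathcal K$ with the marked phase increased by more than $\pi$.

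By compactness and continuous dependence, the return can be required to occur within a fixed time $T_0$ and at a fixed distance from the complement of $\mathcal K$. It persists if $\alpha$ is changed slightly, and if the outside phases vary arbitrarily within a sufficiently small arc.

Suppose that the outside neighbors of a rotor are governed by the comparison lemma, with $T\ge T_0$ and small $\delta$. After each return, take the current mean $\bar u$ as the new origin of phases. The state is again in $\mathcal K$, and the marked node has gained at least $\pi-C\delta$ on $\bar u$. It therefore slips permanently.

**Number of rotors.** Take a rotor with $K$ nodes and let $c<1/(2K)$. Let $X$ count its induced copies whose initial phases, relative to $\psi_0$, lie in a fixed closed ball in the interior of $\mathcal K$. Because the segments form a tree,

$$\mathbb EX\ge Ne^{-Kd}/C=N^{1-2cK}/C.$$

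All degrees in a copy are bounded, so each copy meets or touches only a bounded number of others. For two separate placements the joint probability is $1+o(1)$ times the product. Hence $\mathrm{Var}\,X\le C\,\mathbb EX+o((\mathbb EX)^2)$, and $X\ge\mathbb EX/2$ w.h.p.

Given a copy, each outside neighbor fails to be in $G_0$ with probability $o(1)$. By Markov's inequality, w.h.p. only $o(\mathbb EX)$ copies are affected. The phases in each remaining copy move by $o(1)$ before time $s_3/d$, and its neighbors then belong to the core. This proves (B) with $c_0=1/(2K)$, once a rotor is found.

**A rotor for every $0<\alpha<\pi/2$.** We first construct a frozen wave on a ring segment. Its successive phase differences must satisfy $g(x_{j+1})=-g(-x_j)$. Since $g(x)+g(-x)=2\sin\alpha\,(1-\cos x)$, a small $x_1>0$ gives a positive solution with $x_j-Cx_j^2\le x_{j+1}<x_j$. Then $1/x_j$ grows at most linearly, and $\sum_jx_j$ diverges.

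Start with a small $x_1<\min(\alpha,\pi/2-\alpha)$ and choose $\ell$ with $\sum_{j\le\ell}x_j>2\pi$. Then decrease $x_1$ until this sum equals $2\pi$. We obtain an equilibrium $\vartheta^0$ of a segment with $\ell-1$ nodes between outside phases $0$ and $2\pi$. One node $o$ has $|\vartheta^0_o-\pi|<\alpha/2$.

All slopes $g'(\pm x_j)$ are positive. The Jacobian $\mathcal J$ is thus the generator of a random walk killed at the ends of the segment. Its mean exit times $v_j>0$ satisfy $\mathcal Jv=-\mathbf 1$.

The motif consists of $M$ copies of this segment and one segment with two nodes, an *anchor* and the marked node. The anchor has a shortcut to node $o$ of every copy, and there are no other shortcuts. Define $\mathcal K$ by

$$|\vartheta_j-\vartheta_j^0|\le\varepsilon v_j\ \text{ in every copy},\qquad|\vartheta_{\rm anchor}-\vartheta^0_o|\le\varepsilon\left(v_o+\tfrac12\right),$$

with the marked phase unrestricted.

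On a face belonging to a segment node, the outward velocity is at most $-\varepsilon+\varepsilon/2+O(\varepsilon^2)$. This is negative for small $\varepsilon$, uniformly in $M$. On a face belonging to the anchor it is at most $4-M\lambda\varepsilon/4$, which is negative for large $M$. So $\mathcal K$ flows into its interior.

For small $\varepsilon$ the anchor stays within $\alpha$ of $\pi$. The velocity of the marked node is then at least

$$2\sin\alpha-|1+e^{i\vartheta_{\rm anchor}}|\ge2\sin\alpha-2\sin(\alpha/2)>0.$$

The motif is a rotor, and (B) follows.

## 6. Two Phase Oscillators

To prove (C) we need a rotor with $K=2$. Since rotors persist under small changes of $\alpha$, it suffices to find one at $\alpha=\pi/2$, where $g(x)=1-\cos x$. Take two ring neighbors with $a$ and $a^2$ outside links, where $a$ is a large integer. For their phases $x,y$ put $p=\tan(x/2)$ and $q=\tan(y/2)$. Then

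$$\dot p=ap^2+\frac{(p-q)^2}{1+q^2},\qquad\dot q=a^2q^2+\frac{(p-q)^2}{1+p^2}. \tag{S10}$$

We compute the return map to the section $y=\pi$ after one revolution of $x$, in the limit $a\to\infty$.

**One turn of $y$ at small $x$.** Put $P=p-a^{-2}\arctan q$ and $W=aq/P$. Suppose that $\varepsilon a^{-2}\le|P|\le\delta$, with $\varepsilon$ fixed and $\delta$ small. Equations (S10) become

$$\dot P=aP^2(1+e_1),\qquad\dot W=aP\,(W^2-W+1+e_2-We_1),$$

where

$$e_1=\frac{p^2}{P^2}-1+\frac{p^2-2pq-a^{-2}(p-q)^2/(1+p^2)}{aP^2(1+q^2)},\qquad e_2=\frac{(p-q)^2}{P^2(1+p^2)}-1.$$

Using $|p/P-1|\le\min(|W|/a^3,C)$ and $1/|P|\le Ca^2$, we get

$$|e_1|\le C/a+C\min(|W|/a^2,a),\qquad|e_2|\le C(1+W^2)(1/a+P^2).$$

In particular $|We_1|\le C(1+W^2)/a$ and $\int|e_1|(1+W^2)^{-1}dW\le C/a$. During one turn of $y$, the variable $W$ therefore crosses the real line monotonically, in the direction given by the sign of $P$. Integrating $d\ln|P|/dW$ shows that $P$ is multiplied by

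$$\mu^{\operatorname{sign}P}\,e^{O(1/a+P^2)},\qquad\ln\mu=\int_{-\infty}^\infty\frac{dW}{W^2-W+1}=\frac{2\pi}{\sqrt3}.$$

On the section use the coordinate $X=2a^2p/\pi$, and put $X_*=(\mu+1)/(\mu-1)$. Since $\arctan q$ runs from $-\pi/2$ to $\pi/2$, one turn maps $X$ to $X'$ with $X'-1\simeq\mu^{\pm1}(X+1)$. Equivalently,

$$X_*+X'\simeq\mu\,(X_*+X)\quad(X>-1),\qquad X_*-X'\simeq\frac{X_*-X}\mu\quad(X<-1). \tag{S11}$$

The relative errors are $O(1/a+p^2)$ as long as $X$ stays away from $-1$. Between $|X|=O(1)$ and $|p|\approx\delta$ the growth is geometric, so the errors sum to $O(a^{-1}\ln a+\delta^2)$.

**Passage of $x$ around the circle.** Let $x$ lie in a compact subset of $(0,2\pi)$, and put $\tau=at$ and $U=aq$. As $a\to\infty$, the equations converge, uniformly for $U$ on the projective line, to

$$dx/d\tau=1-\cos x,\qquad dU/d\tau=U^2+\sin^2(x/2).$$

Choose the time origin so that $\tau=-1/p$, and substitute $U=-\chi'/\chi$. This gives $(1+\tau^2)\chi''+\chi=0$. The crossings of the section are the zeros of $\chi$.

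The exponents at infinity are $(1\pm i\sqrt3)/2$. At either end a nonzero real solution is therefore proportional to $|\tau|^{1/2}[\cos(\frac{\sqrt3}2\ln|\tau|+\mathrm{const})+o(1)]$. Along its zeros, $\log_\mu p$ has a limit $v$ modulo 1 as $\tau\to-\infty$, and $-\log_\mu|p|$ has a limit $H(v)$ modulo 1 as $\tau\to+\infty$.

Each limit determines $\chi$ up to a factor. By Sturm's separation theorem, $H$ is an orientation-preserving homeomorphism of the circle. We lift it so that $H(v+1)=H(v)+1$.

**The return map.** The increments of $\log_\mu(2a^2/\pi)$ tend to zero. We can thus let $a\to\infty$ along integers for which this quantity tends to any prescribed $\omega$ modulo 1. Combine (S11) with the passage above, and let $\delta\to0$ after $a\to\infty$. A point $X\in(-1,1)$ then returns to the point $\hat X\in(-1,1)$ given by

$$-\log_\mu(X_*-\hat X)\equiv H\big(\log_\mu(X_*+X)-\omega\big)-\omega\pmod1. \tag{S12}$$

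The convergence is uniform when $X$ and $\hat X$ range over compact subsets of $(-1,1)$, because all intermediate crossings then stay away from $-1$.

**A trapping interval.** On $[-1,1]$ define

$$\Psi_\omega(X)=H\big(\log_\mu(X_*+X)-\omega\big)-\omega+\log_\mu(X_*-X).$$

Since $(X_*+1)/(X_*-1)=\mu$, we have $\Psi_\omega(-1)=\Psi_\omega(1)$. Moreover, $\Psi_\omega$ is continuous and strictly decreasing in $\omega$, with $\Psi_{\omega+1}=\Psi_\omega-2$.

We claim that for some $\omega$ the range of $\Psi_\omega$ has an integer $k$ in its interior. Suppose not, and choose $\omega_0<\omega_1<\omega_0+1$ with $\Psi_{\omega_j}(0)=-j$. Both functions $\Psi_{\omega_j}$ must be constant, since otherwise a small change of $\omega$ would prove the claim. Hence

$$H(v-\omega_j)=\mathrm{const}-\log_\mu(2X_*-\mu^v)$$

for $v$ in the unit interval from $\log_\mu(X_*-1)$ to $\log_\mu(X_*+1)$. The right side is strictly convex. For $j=0,1$ the corresponding open intervals of $v-\omega_j$, with their integer translates, cover the real line. So $H$ is strictly convex everywhere, which contradicts $H(v+1)=H(v)+1$.

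After a small change of $\omega$ we also have $\Psi_\omega(\pm1)\ne k$. There are then points $-1<X_1<X_2<1$ with $\Psi_\omega(X_1)>k>\Psi_\omega(X_2)$. By monotonicity of $H$, the map (S12) sends $[X_1,X_2]$ into its interior. The true return map does the same for a suitable large $a$.

A short flow box around this interval serves as $\mathcal K$, with $x$ as the marked phase. This proves (C).

## 7. Fixed Shortcut Density

Let $\sigma>0$ and $\alpha>0$ be fixed, and take the rotor of Sec. 5. Theorem 1 of [12] states that the lazy random walk on this network has mixing time $O(\ln^2N)$ w.h.p. The spectral gap of $-\Delta$ is therefore at least $1/(C\ln^2N)$. We can use the comparison lemma on the whole network with $T=\ln^4N$.

Given a copy of the rotor, put $u_n=\vartheta_n$ outside it. On the copy, let $u_n$ be auxiliary phases that start at $0$ and obey the equation of Sec. 2 with $f_n=0$. Outside the copy we then have $|f_n|\le2b_n$, where $b_n$ counts the links from $n$ to the copy. By the strong Markov property,

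$$h_n\le\sum_mb_m\int_0^{2T}K_t(m,m)\,dt\le\sum_mb_m\Big(\frac{2T}N+\frac{\mathcal G_m}\lambda\Big). \tag{S13}$$

Here $\mathcal G_m$ is the diagonal entry of the pseudoinverse of $-\Delta$. By Thomson's principle, it is the least energy of a unit flow from $m$ to the uniform distribution. It remains to find a copy whose outside neighbors all have small $\mathcal G_m$.

Fix a large integer $D$ and reveal the shortcuts node by node, starting at a given ring position. With probability bounded below, we find a copy anchored there whose outside neighbors each have $D$ further shortcuts.

From the far end of each of these shortcuts, walk clockwise to the next node with a new shortcut. Branch there, continuing clockwise both from that node and from the far end of its shortcut. Repeat this for $j_0=\lceil3\log_2\ln N\rceil$ generations. W.h.p. the exploration examines only polylogarithmically many nodes and never meets itself. Up to this exceptional event, the segment lengths are geometric with bounded mean.

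Send a unit flow from $m$ through these $D$ binary trees, splitting it equally at every branching. Its expected energy is at most

$$C\sum_jD\,2^j\,(2^{-j}/D)^2\le C/D.$$

The flow ends in a distribution of squared norm at most $2^{-j_0}\le\ln^{-3}N$. By the spectral gap, continuing it to the uniform distribution costs energy $o(1)$. Markov's inequality now gives $\sum_mb_m\mathcal G_m\le C/D+o(1)$ with conditional probability at least $1/2$.

An exploration thus finds a copy with suitable trees with probability bounded below. Explorations from two uniformly chosen positions meet with probability $o(1)$, so they are asymptotically independent. By Chebyshev's inequality, w.h.p. some position succeeds.

For large $D$, (S13) makes all $h_n$ smaller than the $\delta$ required in Sec. 5. Consider the initial conditions for which all phases outside the copy satisfy $|\vartheta_n|<\delta$ and the state of the copy, relative to $\bar u$, lies in the interior of $\mathcal K$. They form a nonempty open set, and each of them leads to permanent phase slips. This proves (D).
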